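\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Modularity characterizes the ranks and the crank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank difference formulas of Atkin and Swinnerton-Dyer and of Lovejoy and Osburn concern four statistics, each of which has a mock Jacobi form as its generating function. We prove a converse. Up to an affine change and equidistribution, Dyson's rank is the only real-valued statistic on partitions whose generating function is a Jacobi form or a (pure) mock Jacobi form for the full modular group. If the coefficient of $q$ may be altered at will, exactly one more statistic appears, the Andrews--Garvan crank. In the same way we characterize the $M_2$-rank of partitions without repeated odd parts and, among statistics with even multiplicities, the rank and the $M_2$-rank of overpartitions.
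\end{abstract}

\maketitle

\section{Introduction}

Dyson \cite{dyson} called the largest part of a partition minus its number of parts the rank, and he conjectured that this statistic accounts for Ramanujan's congruences for $p(n)$ modulo $5$ and $7$. Atkin and Swinnerton-Dyer \cite{asd} proved this by dissecting the generating function
\begin{equation} \label{rankgf}
\sum_{\lambda} \zeta^{\mathrm{rank}(\lambda)}q^{|\lambda|} = \frac{1-\zeta}{(q)_{\infty}}\sum_{n \in \Z}\frac{(-1)^nq^{n(3n+1)/2}}{1-\zeta q^n}.
\end{equation}
Here $(a;q)_\infty=\prod_{k\ge0}(1-aq^k)$, and the base is omitted when it is $q$. For the modulus $11$ Dyson asked for a second statistic, the crank. It was found by Andrews and Garvan \cite{AG}, and its generating function is
\begin{equation} \label{crankgf}
\frac{(q)_\infty}{(\zeta q)_\infty(q/\zeta)_\infty} = 1+(\zeta-1+\zeta^{-1})q+(\zeta^2+\zeta^{-2})q^2+(\zeta^3+1+\zeta^{-3})q^3+\cdots,
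\end{equation}
with the well-known defect that the coefficient of $q$ does not count anything.

Lovejoy and Osburn \cite{LO1,LO2,LO3} carried the method of Atkin and Swinnerton-Dyer over to three further statistics. Two of them live on overpartitions, that is, partitions in which the first occurrence of each part may be overlined. One is the rank, defined as before \cite{Lo1}. The other is the $M_2$-rank \cite{Lo2},
$$
\lceil \ell(\lambda)/2 \rceil - n(\lambda)+n(\lambda_o)-\chi(\lambda),
$$
where $\ell(\lambda)$ is the largest part, $n(\lambda)$ counts the parts, $n(\lambda_o)$ counts the odd non-overlined parts, and $\chi(\lambda)$ is $1$ if the largest part is odd and non-overlined and $0$ if not. The third is the $M_2$-rank $\lceil \ell(\lambda)/2\rceil-n(\lambda)$ of a partition without repeated odd parts \cite{BG}.

These statistics have good rank differences because their generating functions are Jacobi forms or mock Jacobi forms \cite{BLO2,BO,Zw1}. It is natural to ask whether there are more statistics of this kind waiting to be found. We show that, in the sense made precise below, there are not.

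Let $\cP$, $\cO$ and $\cD$ be the sets of partitions, overpartitions, and partitions without repeated odd parts. Write $q=e^{2\pi i\tau}$, $y=\im\tau$ and $D=\frac{1}{2\pi i}\frac{\partial}{\partial\tau}$. For each of the three sets we have $\sum_\lambda \varepsilon^{|\lambda|}q^{|\lambda|-\kappa}=1/\theta$, where $\theta$ is a modular form of weight $1/2$ on a group $\Gamma$, as follows.
$$
\begin{array}{c|cccc}
 & \theta & \Gamma & \kappa & \varepsilon \\ \hline
\cP & \eta(\tau) & \SL_2(\Z) & 1/24 & 1\\
\cO & \eta^2(\tau)/\eta(2\tau) & \Gamma_0(2) & 0 & 1\\
\cD & \eta^2(2\tau)/\eta(\tau) & \Gamma_0(2) & 1/8 & -1
\end{array}
$$
A \emph{statistic} on one of these sets is any real-valued function $s$ bounded by a polynomial in $|\lambda|$. Two statistics are \emph{equidistributed} if for each $n$ they take the same values, with multiplicity, on the objects of size $n$. With $\zeta=e^u=e^{2\pi iz}$, we regard
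$$
F_s(u;\tau):=\sum_\lambda \varepsilon^{|\lambda|}e^{us(\lambda)}q^{|\lambda|-\kappa}
$$
as a formal power series in $u$.

\begin{defn}
The series $F=F_s$, or the statistic $s$, is \emph{modular} if there are a series $\rho(u)\in u^{-1}+\C[[u]]$, a constant $m$ (the index), and a series $\phi^-=\sum_{j\ge0}r_j(\tau)u^j$ with smooth coefficients such that the following hold.
\begin{itemize}
\item[(J1)] For all $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, the series $\Phi:=\theta\cdot(\rho F+\phi^-)$ satisfies
$$
\Phi\Bigl(\frac{u}{c\tau+d};\frac{a\tau+b}{c\tau+d}\Bigr)=(c\tau+d)\exp\Bigl(\frac{mcu^2}{2\pi i(c\tau+d)}\Bigr)\Phi(u;\tau).
$$
\item[(J2)] The heat operator $\partial_u^2-4mD$ annihilates $\phi^-$.
\item[(J3)] The functions $r_0$ and $r_1$ are non-holomorphic Eichler integrals of holomorphic modular forms, possibly zero, of weights $3/2$ and $1/2$.
\end{itemize}
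\end{defn}

Condition (J1) is the modular transformation law of a Jacobi form, and $\rho$ allows for elementary factors like the $1-\zeta$ in \eqref{rankgf}. Conditions (J2) and (J3) are the basic properties of Zwegers' correction terms \cite{BZ,Zw1}. Meromorphic Jacobi forms of every weight, index and multiplier are included: take $\phi^-=0$ and absorb a power of $u$, which has weight $-1$, into $\rho$. The four ranks are modular (Proposition \ref{known}), and if $s$ is modular then so is $as+b$ for all real $a$ and $b$. Our main results are the following converses.

\begin{thm} \label{main1}
Every modular statistic on partitions is equidistributed with $a\cdot\mathrm{rank}+b$ for some real $a$ and $b$. Every modular statistic on partitions without repeated odd parts is equidistributed with $a\cdot M_2\text{-}\mathrm{rank}+b$ for some real $a$ and $b$.
\end{thm}

A statistic on overpartitions has \emph{even multiplicities} if it takes each value an even number of times on the overpartitions of $n$, for every $n\ge1$. This holds for any statistic which ignores whether the largest part is overlined, and by \eqref{overgf} it holds for both ranks.

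\begin{thm} \label{main2}
Every modular statistic on overpartitions with even multiplicities is equidistributed with $a\cdot\mathrm{rank}+b$ or with $a\cdot M_2\text{-}\mathrm{rank}+b$ for some real $a$ and $b$.
\end{thm}

The crank is absent from Theorem \ref{main1} because of its defect at $n=1$. Say that a statistic $s$ on partitions is \emph{modular away from $1$} if $F_s$ becomes modular when the factor $e^{us(\lambda)}$ belonging to the partition of $1$ is replaced by some power series $M_1(u)\in1+u\C[[u]]$. Nothing else is asked of $M_1$.

\begin{thm} \label{main3}
Let $s$ be a statistic on partitions which is modular away from $1$. Then there are real $a$ and $b$ such that, on partitions of size other than $1$, $s$ is equidistributed with $a\cdot\mathrm{rank}+b$ or with $a\cdot\mathrm{crank}+b$. In the first case $M_1=e^{bu}$, and in the second $M_1=e^{bu}(e^{au}-1+e^{-au})$.
\end{thm}

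In particular, within this class Dyson's problem has only one solution, and its defect cannot be avoided.

\begin{cor} \label{eleven}
No modular statistic explains the congruence $p(11n+6)\equiv0\pmod{11}$. If a statistic is modular away from $1$ and takes distinct values on the eleven partitions of $6$, then on partitions of size other than $1$ it is equidistributed with $a\cdot\mathrm{crank}+b$, where $a\ne0$.
\end{cor}

The proofs play modularity against positivity. If a modular statistic is known in all sizes below $n$, then the transformation law determines about $4n$ of its moments in size $n$. The ranks and the crank take only about $2n$ values in size $n$, and a positive measure on $r$ points is determined among all positive measures by its moments up to order $2r$. So agreement in small sizes propagates. The small sizes are handled by a differential equation of rank-crank type, which reduces each classification to the factorization of a single form in two variables.

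We make three remarks on the hypotheses. First, we assume neither that $s$ is integer-valued nor that $F_s$ satisfies an elliptic transformation law. Up to an affine change, both are consequences. Second, some condition is needed in Theorem \ref{main2}. The product $(-\zeta q)_\infty(-q/\zeta)_\infty/(q^2;q^2)_\infty$ has non-negative coefficients, counts overpartitions at $\zeta=1$, and is modular with $\rho=\cosh(u/2)/u$ by the triple product identity. Third, the theorems do not cover statistics which are modular only on smaller groups, such as those built from $t$-cores \cite{GKS}, or those with mixed mock modular generating functions, such as Garvan's $k$-ranks for $k\ge3$ \cite{Ga}.

The earlier work known to us runs in the opposite direction, from a given statistic to its modular properties. Rank and crank moments and the rank-crank PDE are due to Atkin and Garvan \cite{AtG}, with versions for the other three ranks in \cite{BLO1,BLO2}. Bringmann and Zwegers \cite{BZ} observed that such PDEs exist because the heat operator kills the correction term, and Lemma \ref{pde} is their argument. The Taylor expansions of the crank and rank generating functions are studied in \cite{Br,BPI,Rh}, following Eichler and Zagier \cite{EZ}.

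In Section 2 we check that the four ranks are modular and draw the first consequences of the definition. Section 3 contains two vanishing lemmas for modular forms and the resulting induction step. The three theorems are proved in Section 4 and the corollary in Section 5.

\section{Preliminaries}

We write $\cM_k(\Gamma)$ for the space of holomorphic modular forms of weight $k$, and $E_k=1+\cdots$ for the usual Eisenstein series. If $k\in\{1/2,3/2\}$ and $g=\sum b(n)q^n$ is a holomorphic modular form of weight $2-k$ on some congruence subgroup, with $b(0)=0$ when $k=1/2$, its non-holomorphic Eichler integral is
$$
g^*(\tau):=\sum_n\overline{b(n)}\,q^{-n}\int_y^\infty t^{-k}e^{-4\pi nt}\,dt .
$$
It satisfies
\begin{equation} \label{dbar}
\frac{\partial g^*}{\partial\overline{\tau}}=-\frac{i}{2}\,y^{-k}\,\overline{g}.
\end{equation}

For the rank ($k=1$) and the $M_2$-rank ($k=2$) of overpartitions we have \cite{Lo1,Lo2}
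\begin{equation} \label{overgf}
\begin{aligned}
\theta F&=1+2\sum_{n\ge1}\frac{(1-\zeta)(1-\zeta^{-1})(-1)^nq^{n^2+kn}}{(1-\zeta q^{kn})(1-\zeta^{-1}q^{kn})}\\
&=\frac{1-\zeta}{1+\zeta}\sum_{n\in\Z}(-1)^nq^{n^2}\frac{1+\zeta q^{kn}}{1-\zeta q^{kn}}.
\end{aligned}
\end{equation}
For the $M_2$-rank on $\cD$, replacing $q$ by $-q$ in the generating function of \cite{BG,LO2} gives
\begin{equation} \label{podgf}
\theta F=(1-\zeta)\sum_{n\in\Z}\frac{q^{2n^2+n}}{1-\zeta q^{2n}}.
\end{equation}

We shall use the following theorem of Zwegers \cite{Zw1,Zw2}. Put $\mathcal{E}(x)=2\int_0^xe^{-\pi t^2}dt$ and
\begin{align*}
\vartheta(z;\tau)&=\sum_{\nu\in\frac12+\Z}q^{\nu^2/2}e^{2\pi i\nu(z+\frac12)}=-iq^{1/8}\zeta^{-1/2}(q)_\infty(\zeta)_\infty(q/\zeta)_\infty,\\
R(z;\tau)&=\sum_{\nu\in\frac12+\Z}\Bigl(\sgn\nu-\mathcal{E}\bigl((\nu+\im z/y)\sqrt{2y}\bigr)\Bigr)(-1)^{\nu-\frac12}q^{-\nu^2/2}\zeta^{-\nu}.
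\end{align*}
Then the completed Appell function
\begin{equation} \label{appell}
\begin{aligned}
\widehat A_\ell(z,v;\tau)&=\zeta^{\ell/2}\sum_{n\in\Z}\frac{(-1)^{\ell n}q^{\ell n(n+1)/2}e^{2\pi inv}}{1-\zeta q^n}\\
&+\frac i2\sum_{k=0}^{\ell-1}\zeta^k\,\vartheta\bigl(v+k\tau+\tfrac{\ell-1}{2};\ell\tau\bigr)R\bigl(\ell z-v-k\tau-\tfrac{\ell-1}{2};\ell\tau\bigr)
\end{aligned}
\end{equation}
satisfies $\widehat A_\ell(z,v+n\tau+n';\tau)=\zeta^{-n}\widehat A_\ell(z,v;\tau)$ for $n,n'\in\Z$, and
$$
\widehat A_\ell\Bigl(\frac{z}{c\tau+d},\frac{v}{c\tau+d};\frac{a\tau+b}{c\tau+d}\Bigr)=(c\tau+d)\,e^{\pi ic(2zv-\ell z^2)/(c\tau+d)}\widehat A_\ell(z,v;\tau)
$$
on all of $\SL_2(\Z)$. The next proposition is known in substance, but we need it on the whole group $\Gamma$ and in our normalization.

\begin{prop} \label{known}
The four ranks are modular, with the following data.
$$
\renewcommand{\arraystretch}{1.3}
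\begin{array}{l|ccc}
 & \rho & m & \Phi\\ \hline
\text{rank on }\cP & 1/(2\sinh\frac u2) & -3/2 & -\widehat A_3(z,0;\tau)\\
\text{rank on }\cO & \frac12\coth\frac u2 & -1 & -\widehat A_2(z,\frac12;\tau)\\
M_2\text{-rank on }\cO & \frac12\coth\frac u2 & -1/4 & -\zeta^{-1/2}\widehat A_1(z,-\tau;2\tau)\\
M_2\text{-rank on }\cD & 1/(2\sinh\frac u2) & -1/2 & -\zeta^{-1/2}\widehat A_2(z,-\tau;2\tau)
\end{array}
$$
In the last column the function is expanded in $z$ and $\overline z$, and $\overline z$ is set equal to $0$.
\end{prop}

\begin{proof}
By Zwegers' theorem, $\zeta^{v_1}\widehat A_\ell(z,v_1\tau+v_2;\tau)$ depends only on $(v_1,v_2)$ modulo $\Z^2$. A matrix $\gamma$, acting in weight $1$ and index $-\ell/2$, takes it to the function attached to $(v_1,v_2)\gamma$. This gives (J1) in the first two cases. It also does so in the last two, where $(v_1,v_2)=(-\frac12,0)$ and $\Gamma_0(2)$ acts on $2\tau$ through the matrices $\left(\begin{smallmatrix}a&2b\\c/2&d\end{smallmatrix}\right)$. Setting $\overline z=0$ preserves the transformation law.

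By \eqref{rankgf}, \eqref{overgf} and \eqref{podgf}, the first line of \eqref{appell} contributes to $\Phi/\theta$ the series $\rho F$ plus, respectively,
\begin{equation} \label{monomials}
q^{-1/24}\zeta^{1/2},\qquad \tfrac12,\qquad -\tfrac12,\qquad 0.
\end{equation}
In the second line, each value of $\vartheta$ is zero or a monomial times $\theta$. After completing the square, that line contributes $\sum_\xi c(\xi)T_\xi$, where
$$
T_\xi=\Bigl(\sgn\xi-\mathcal{E}\bigl(2\sqrt{|m|y}\,(\xi+\im z/y)\bigr)\Bigr)q^{m\xi^2}\zeta^{2m\xi},
$$
except that $\sgn\nu$ stands in place of $\sgn\xi$. Here $c$ is an even periodic function on $\pm\frac16+\Z$, $\Z$, $2\Z$ and $\frac12+\Z$, respectively. The two signs differ only at $\xi=-\frac16$, $0$ and $0$ in the first three cases, and the resulting terms cancel \eqref{monomials}. Hence $\phi^-=\sum c(\xi)T_\xi$.

Direct differentiation shows that $(\partial_u^2-4mD)T_\xi=0$ and that
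$$
\frac{\partial T_\xi}{\partial z}\Big|_{z=0}=i\sqrt{|m|}\,q^{m\xi^2}\int_y^\infty t^{-3/2}e^{-4\pi|m|\xi^2t}\,dt .
$$
So (J2) holds, and $r_1$ is the Eichler integral of a multiple of $\sum \overline{c(\xi)}q^{|m|\xi^2}$. Finally $r_0=0$, since $T_\xi|_{z=0}$ is odd in $\xi$.
\end{proof}

Two products are also modular, with $\phi^-=0$, because $\vartheta/\eta^3$ is a Jacobi form of weight $-1$ and index $1/2$. The first is the crank series, $q^{-1/24}$ times \eqref{crankgf}. It has $\rho=1/(2\sinh\frac u2)$, $\Phi=i\eta^3/\vartheta$ and $m=-1/2$. The second belongs to $\cO$. It is
\begin{equation} \label{dagger}
\begin{aligned}
F^\dagger&:=\frac{(-q)_\infty}{(q)_\infty}\cdot\frac{(q^2;q^2)_\infty^4}{(\zeta q^2;q^2)^2_\infty(q^2/\zeta;q^2)^2_\infty}\\
&=1+2q+2(\zeta+\zeta^{-1})q^2+4(\zeta+\zeta^{-1})q^3\\
&\qquad+(3\zeta^2+2\zeta+4+2\zeta^{-1}+3\zeta^{-2})q^4+\cdots,
\end{aligned}
\end{equation}
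with $\rho=u/(2\sinh\frac u2)^2$, $\Phi=-u\,\eta^6(2\tau)/\vartheta^2(z;2\tau)$ and $m=-1/2$.

From now on $F$ denotes a modular series of the form
$$
F=\sum_{n\ge0}\varepsilon^nM_n(u)q^{n-\kappa},\qquad M_n(u)=\sum_{j\ge0}\mu_j(n)\frac{u^j}{j!},
$$
with $F(0;\tau)=1/\theta$, $M_0=1$, and $\mu_j(n)=O_j(e^{4\sqrt n})$. We arrange $M_0=1$ by subtracting $s(\emptyset)$ from $s$, which only changes $\rho$. The growth condition holds for all the series above, since there are at most $e^{\pi\sqrt n}$ overpartitions of $n$. If $F$ is modular then so is $F(au;\tau)$, with index $a^2m$.

Call a power series in $q$ \emph{tame} if it converges for $|q|<1$ and is uniformly $O(e^{2/y})$ as $y\to0$. A series with coefficients $O(n^Ce^{4\sqrt n})$ is tame, and this covers every series to which we apply the next lemma.

\begin{lem} \label{tame}
A tame series which transforms in weight $k\ge0$ under $\Gamma$ lies in $\cM_k(\Gamma)$.
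\end{lem}

\begin{proof}
Only the cusp $0$ of $\Gamma_0(2)$ needs attention. If $g$ is the series, then $\tau^{-k}g(-1/\tau)$ has period $2$ and is $O(e^{2y})=o(e^{\pi y})$ as $y\to\infty$. So it involves no negative powers of $q^{1/2}$.
\end{proof}

\begin{lem} \label{even}
We have $r_0=0$, the series $\rho$ is odd, and every $M_n$ is even.
\end{lem}

\begin{proof}
Applying (J1) to $-I$ shows that $\rho F+\phi^-$ is odd. Hence $r_0$ is holomorphic, and it vanishes by (J3) and \eqref{dbar}. Condition (J2) reads
\begin{equation} \label{heatrec}
(j+1)(j+2)r_{j+2}=4mDr_j,
\end{equation}
so $\phi^-$ is odd. Therefore $\rho M_n$ is odd for each $n$, and we recall that $M_0=1$.
\end{proof}

In particular the values of a modular statistic are symmetric about $0$ in each size. We may now write
$$
\rho=u^{-1}+\rho_1u+\rho_3u^3+\cdots,\qquad \theta\rho F=u^{-1}+B_1u+B_3u^3+\cdots,
$$
so that
\begin{equation} \label{B1}
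B_1=\rho_1+\frac{\theta}{2}\sum_{n\ge1}\varepsilon^n\mu_2(n)q^{n-\kappa}.
\end{equation}
The series $\exp(mE_2u^2/12)$ transforms in weight $0$ and index $m$. Hence, if a series in $u$ transforms in weight $k$ and index $m$, the coefficient of $u^j$ in its product with $\exp(-mE_2u^2/12)$ transforms in weight $k+j$. Put $n_0=2$ for $\cP$ and $n_0=3$ for $\cO$ and $\cD$.

\begin{lem} \label{second}
We have $r_1=\omega\theta^*$ for a constant $\omega$. The quantities $m$, $\omega$, $\rho_1$ and $\mu_2(n)$ are linear functions of $\mu_2(1),\dots,\mu_2(n_0)$, and these linear functions do not depend on $F$.
\end{lem}

\begin{proof}
Let $r_1=g^*$. Then $B_1-mE_2/12+\theta g^*$ transforms in weight $2$. Applying $y^2\partial/\partial\overline\tau$ and using \eqref{dbar}, we see that $y^{1/2}\theta\overline g$ is $\Gamma$-invariant. So is $y^{1/2}|\theta|^2$, and hence so is $g/\theta$. Now $\theta$ has no zeros in the upper half-plane, and its orders at the cusps add up to at most $1/8$. The order of $g/\theta$ at each cusp is thus an integer greater than $-1$. Therefore $g/\theta$ is constant.

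Let $\mathcal V$ be the vector space of triples $(B,m,\omega)$, with $B$ tame, for which $B-mE_2/12+\omega\theta\theta^*$ transforms in weight $2$ under $\Gamma$. By Lemma \ref{tame},
$$
\dim\mathcal V\le2+\dim\cM_2(\Gamma)=n_0.
$$
Consider the map $\mathcal V\to\C^{n_0}$ which records the coefficients of $q,\dots,q^{n_0}$ in $B$. For $\cP$, the triple $(E_2,12,0)$ and the triple of the rank have their first non-constant terms at $q$ and $q^2$. For $\cO$ and $\cD$, the triples $(E_2,12,0)$, $(E_2(2\tau),6,0)$ and that of the $M_2$-rank have them at $q$, $q^2$ and $q^3$. So the map is onto, and hence bijective. The lemma follows from \eqref{B1}.
\end{proof}

\begin{lem} \label{pde}
Let $L=-D\theta/\theta$. Then
\begin{align*}
h_4&:=3B_3-2m(D+L)B_1-2m^2L^2\in\cM_4(\Gamma),\\
h_6&:=10B_5-2m(D+L)B_3+2mLh_4+\tfrac43m^3L^3\in\cM_6(\Gamma).
\end{align*}
\end{lem}

\begin{proof}
The series $\rho F+\phi^-$ transforms in weight $1/2$ and index $m$. By the chain rule, the heat operator takes it to a series of weight $5/2$ with the same index and multiplier \cite[\S3]{EZ}. In view of (J2), the series
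\begin{multline*}
\tfrac12u^3\theta\,(\partial_u^2-4mD)(\rho F)=1-2mLu^2+\bigl(3B_3-2m(D+L)B_1\bigr)u^4\\
+\bigl(10B_5-2m(D+L)B_3\bigr)u^6+\cdots
\end{multline*}
transforms in weight $0$ and index $m$. Its logarithm is $-2mLu^2+h_4u^4+h_6u^6+\cdots$, and the index affects only the first of these terms. Now apply Lemma \ref{tame}.
\end{proof}

\section{Two lemmas}

The induction step rests on two statements saying that a modular form cannot imitate a certain series for too long. The first is the level two form of a theorem of Siegel \cite{Si}; see Brent \cite{Bre}. We give the short proof, which follows Siegel's method.

\begin{lem} \label{siegel}
Let $j$ be even with $2\le j\le4n-6$. If $g\in\cM_j(\Gamma_0(2))$ and $g=c+O(q^n)$ for a constant $c$, then $g=0$.
\end{lem}

\begin{proof}
Let $N=\lfloor j/4\rfloor+1$, so that $N<n$. The functions
$$
X=\frac{\eta^8(\tau)}{\eta^{16}(2\tau)}=\frac{(q;q^2)_\infty^8}{q\,(q^2;q^2)_\infty^8},\qquad Y=\frac{\eta^{16}(\tau)}{\eta^8(2\tau)}=\Bigl(\sum_{k\in\Z}(-1)^kq^{k^2}\Bigr)^8
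$$
have weights $-4$ and $4$ on $\Gamma_0(2)$. At the cusp $0$ the first is holomorphic and the second vanishes. Put $W=X^NY$ if $j=4N-2$, and
$$
W=X^{N-1}D(XY)=\tfrac1ND(X^NY)+\bigl(1-\tfrac1N\bigr)X^NDY
$$
if $j=4N-4$, in which case $N\ge2$. Replacing $q$ by $-q$ turns $-X$, $Y$ and $DY$ into series with positive coefficients. So the constant term of $W$ is not zero.

The form $gW$ has weight $2$, is holomorphic in the upper half-plane, and vanishes at the cusp $0$. By the residue theorem its constant term is zero. Since $W$ has a pole of order $N<n$, this forces $c=0$. Then $g$ vanishes to order at least $n>j/4$, and $g=0$ by the valence formula.
\end{proof}

The second lemma is needed only for Theorem \ref{main3}.

\begin{lem} \label{five}
Let $n\ge4$, and let $j$ be even with $2\le j\le\min(4n-2,p(n))$. If $g\in\cM_j(\SL_2(\Z))$ and $g=c+c'q(q)_\infty+O(q^n)$ for constants $c$ and $c'$, then $g=0$.
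\end{lem}

\begin{proof}
The coefficients of $g=\sum g_kq^k$ satisfy $g_1+g_2=g_1+g_3=0$. This settles the weights $j\le14$. Indeed, for $j\ne12$ the space is zero or spanned by $E_j$. For $j=12$ the pair $(g_1+g_2,g_1+g_3)$ is a non-zero multiple of $(2050,177149)$ for $E_{12}$ and equals $(-23,253)$ for $\Delta$.

Let $j\ge16$ and $r=\lfloor j/6\rfloor$. Since $p(7)=15$ and $p(8)=22$, we have
\begin{equation} \label{room}
n>\max(r+3,7).
\end{equation}
Suppose that $g\ne0$. The conditions on $g$ are linear with rational coefficients. So there are integers $x_i$, not all divisible by $5$, and an integer $\delta$ such that
$$
h:=x_0G+\sum_{1\le i<\dim\cM_j}x_i\Delta^iE_4^{a_i}E_6^{b}=\delta q(q)_\infty+O(q^n).
$$
Here $G=\sum_{k\ge1}\sigma_{j-1}(k)q^k$, $b\in\{0,1\}$ and $12i+4a_i+6b=j$.

We now work in $\mathbb F_5[[q]]$, as in \cite{SD}. There $E_4=1$ and $E_6=E_2=:x=1+q+\cdots$, and
$$
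Dx=\Delta=2(1-x^2),\qquad D\bigl(q(q)_\infty\bigr)=(2-x)\,q(q)_\infty .
$$
A polynomial in $x$ of degree less than $n$ which is $O(q^n)$ must be zero. If $j\equiv2\pmod4$, then $b=1$ and $G=x-1$. If $4\mid j$, then $b=0$ and $G=\sum\sigma_3(k)q^k$, and comparing coefficients gives
\begin{equation} \label{AS}
DG=x-x^5,\qquad G-G^5=D^3x=\Delta+3\Delta^2.
\end{equation}
In both cases $K:=Dh$ is an even or an odd polynomial in $x$, of degree at most $\max(r+1,5)$.

From $K=\delta(2-x)q(q)_\infty+O(q^n)$ we get
$$
(2-x)\Delta\,\frac{dK}{dx}-\bigl((2-x)^2-\Delta\bigr)K=O(q^n).
$$
By \eqref{room} the left side is zero. If $K\ne0$, its logarithmic derivative is therefore $(2-x)/\Delta-1/(2-x)$, which has residue $1$ at $x=1$ and residue $2$ at $x=-1$. But an even or odd polynomial vanishes to the same order at these two points. Hence $K=0$, so that $\delta=0$ and $h=O(q^n)$ in $\mathbb F_5[[q]]$.

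If $j\equiv2\pmod4$ or $5\mid x_0$, then $h$ is a polynomial in $x$ of degree at most $r$, so it is zero. Evaluating at $x=-1$ and then comparing powers of $\Delta$ shows that $5$ divides every $x_i$, a contradiction. In the remaining case $G$ agrees up to $O(q^n)$ with a polynomial in $\Delta$ of degree at most $j/12<n/3$. However, \eqref{AS} gives
$$
G=\sum_{i\ge0}\bigl(\Delta^{5^i}+3\Delta^{2\cdot5^i}\bigr).
$$
Consecutive exponents here have ratio at most $5/2$, so one of them lies strictly between $j/12$ and $n$. This is again a contradiction.
\end{proof}

We can now pass from one size to the next.

\begin{prop} \label{step}
Let $F$ and $F'$ be modular series for the same set, with $\mu_2(k)=\mu_2'(k)$ for $1\le k\le n_0$.
\begin{itemize}
\item[(a)] If $n\ge3$ and $M_k=M_k'$ for all $k<n$, then $F$ and $F'$ agree through the term in $u^{4n-6}$.
\item[(b)] For $\cP$, if $n\ge4$ and $M_k=M'_k$ for $2\le k<n$, then $F$ and $F'$ agree through the term in $u^{\min(4n-2,\,p(n))}$.
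\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{second} the two series have the same $m$ and $r_1$. By Lemma \ref{even} and \eqref{heatrec} they have the same $\phi^-$. Therefore
$$
u\theta\,(\rho F-\rho'F')\exp(-mE_2u^2/12)=\sum_{j\ge2\text{ even}}g_ju^j,\qquad g_j\in\cM_j(\Gamma).
$$
Suppose that $g_i=0$ for all $i<j$. Then $u\rho\,\theta F\equiv u\rho'\,\theta F'\pmod{u^j}$. The constant term in $q$ gives $u\rho\equiv u\rho'\pmod{u^j}$, and so $F\equiv F'\pmod{u^j}$. It follows that
$$
g_j=\rho_{j-1}-\rho'_{j-1}+\frac{\theta}{j!}\sum_{k\ge1}\varepsilon^k\bigl(\mu_j(k)-\mu'_j(k)\bigr)q^{k-\kappa}.
$$
This is $c+O(q^n)$ in case (a) and $c+c'q(q)_\infty+O(q^n)$ in case (b). By Lemmas \ref{siegel} and \ref{five} it vanishes as long as $j$ is in the stated range. Induction on $j$ finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}}

We use a classical fact about moments. Let $S$ and $S'$ be finite multisets of real numbers of the same cardinality, and suppose that $S'$ has at most $r$ distinct elements. Then
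\begin{equation} \label{moment}
\sum_{t\in S}t^j=\sum_{t\in S'}t^j\quad\text{for }1\le j\le\min(2r,|S'|)\qquad\Longrightarrow\qquad S=S'.
\end{equation}
If the minimum is $|S'|$, this follows from Newton's identities. Otherwise let $Q$ be the monic polynomial whose roots are the distinct elements of $S'$. Then $\sum_{t\in S}Q(t)^2=0$, so every element of $S$ is a root of $Q$, and the multiplicities agree by Lagrange interpolation.

For $n\ge3$, each of the four ranks takes at most $2n-3$ values in size $n$. Indeed, the rank of a partition or overpartition lies between $1-n$ and $n-1$ and is never $\pm(n-2)$. By \eqref{overgf} and \eqref{podgf}, the $M_2$-ranks are at most $(n-1)/2$ in absolute value. Proposition \ref{step}(a), \eqref{moment} and induction on $n$ therefore give the following.

\begin{prop} \label{rigid}
Let $s'$ be a real multiple of one of the four ranks, and let $s$ be a modular statistic on the same set. Suppose that $s$ and $s'$ have the same distribution in sizes at most $2$ and the same second moment in size $n_0$. Then they are equidistributed.
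\end{prop}

In the three proofs we normalize $s(\emptyset)=0$.

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{even}, a modular statistic on $\cP$ takes the value $0$ in size $1$ and the values $\pm a$ in size $2$, for some $a$. So does $a\cdot\mathrm{rank}$.

The set $\cD$ has one element of size $1$, one of size $2$, and two of size $3$. A modular statistic therefore takes the values $0$, $0$ and $\pm a$ on them, and so does $a\cdot M_2\text{-rank}$. In both cases Proposition \ref{rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
There are $2$, $4$ and $8$ overpartitions of $1$, $2$ and $3$. After halving the multiplicities, the values of $s$ on them are, by Lemma \ref{even},
$$
\{0\},\qquad\{\pm\sqrt\alpha\},\qquad\{\pm\sqrt{t_1},\pm\sqrt{t_2}\}
$$
for some $\alpha,t_1,t_2\ge0$. Put $p_k=t_1^k+t_2^k$ and $\beta=p_1-4\alpha$. As power sums of two numbers, the $p_k$ satisfy
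\begin{equation} \label{newton}
p_1^3-3p_1p_2+2p_3=0.
\end{equation}
We compute $p_2$ and $p_3$ in a second way.

The vector $(\mu_2(1),\mu_2(2),\mu_2(3))$ is $(0,4,16)$ for the rank and $(0,0,4)$ for the $M_2$-rank. For $s$ it is $\alpha$ times the first plus $\beta$ times the second. With $w=\alpha+\beta$, Proposition \ref{known} and Lemma \ref{second} give
$$
m=-\alpha-\frac\beta4=-\frac{p_1}{4},\qquad \rho_1=\frac{w}{12}.
$$
Work modulo $q^4$. Then $\theta=1-2q$ and $L=2q+4q^2+8q^3$. Setting $S_k=\alpha^kq^2+(p_k-2\alpha^k)q^3$, we have
$$
B_1=\rho_1+2S_1,\quad B_3=\rho_3+2\rho_1S_1+\frac{S_2}{6},\quad B_5=\rho_5+2\rho_3S_1+\frac{\rho_1S_2}{6}+\frac{S_3}{180}.
$$
The form $h_4$ of Lemma \ref{pde} is then $\sum c_kq^k$ with
\begin{gather*}
c_0=3\rho_3,\qquad c_1=\frac{p_1w}{12},\qquad c_2=\frac{\alpha^2+\alpha w-p_1^2}{2}+\frac{p_1w}{6}+2\alpha p_1,\\
c_3=\frac{p_2-2\alpha^2+w(2\alpha+\beta)}{2}+\frac{p_1w}{3}+p_1(8\alpha+3\beta)-2p_1^2.
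\end{gather*}
The space $\cM_4(\Gamma_0(2))$ is spanned by $E_4(\tau)$ and $E_4(2\tau)$, so $c_3=28c_1$ and $c_2=8c_1+240c_0$. These two equations simplify to
\begin{equation} \label{p2}
p_2=p_1^2+\alpha\beta,\qquad 720\rho_3=-(\alpha^2+4\alpha\beta+\beta^2).
\end{equation}
Next, the coefficient of $q$ in $h_6$ is $-2p_1\rho_3$. Using $c_2=8c_1+240c_0$, the coefficient of $q^3$ is
\begin{multline*}
\frac{p_3-2\alpha^3}{18}+\frac{5w(p_2-2\alpha^2)}{36}+\frac{p_1\bigl(3p_2-4\alpha^2+w(8\alpha+3\beta)\bigr)}{12}\\
+\bigl(20(2\alpha+\beta)-728p_1\bigr)\rho_3-\frac{5p_1^2w+p_1^3}{6}.
\end{multline*}
The space $\cM_6(\Gamma_0(2))$ is spanned by $E_6(\tau)$ and $E_6(2\tau)$, so the second coefficient is $244$ times the first. With \eqref{p2} this gives
\begin{equation} \label{p3}
p_3=p_1^3-5\alpha^2\beta-4\alpha\beta^2.
\end{equation}
Substituting \eqref{p2} and \eqref{p3} into \eqref{newton}, we obtain
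$$
11\,\alpha\beta(2\alpha+\beta)=0.
$$

If $\beta=0$, then $s$ is equidistributed with $\sqrt\alpha\cdot\mathrm{rank}$ by Proposition \ref{rigid}. If $\alpha=0$, then $\beta\ge0$ and $s$ is equidistributed with $\sqrt\beta\cdot M_2\text{-rank}$ for the same reason.

There remains the case $\beta=-2\alpha\ne0$, where we may rescale so that $\alpha=1$. Then $p_1=p_2=2$, so $t_1=t_2=1$. Thus $F_s$ agrees with the product $F^\dagger$ of \eqref{dagger} through $q^3$. By Proposition \ref{step}(a) with $n=4$, the two series have the same moments in size $4$ up to order $10$. The coefficient of $q^4$ in $F^\dagger$ describes a multiset with five distinct elements, so \eqref{moment} applies. Hence $s$ takes the value $2$ on exactly three overpartitions of $4$. This contradicts the hypothesis of even multiplicities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $F$ be the modified series. The vector $(\mu_2(1),\mu_2(2),\mu_2(3))$ is $(0,2,8)$ for the rank and $(2,8,18)$ for the crank series. By Lemma \ref{second} there are constants $\alpha$ and $\beta$ such that $F$ has
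\begin{gather*}
\mu_2(1)=2\beta,\qquad\mu_2(2)=2(\alpha+4\beta),\qquad\mu_2(3)=2(4\alpha+9\beta),\\
m=-\frac{3\alpha+\beta}{2},\qquad\rho_1=-\frac{\alpha+\beta}{24}.
\end{gather*}
By Lemma \ref{even}, the values of $s$ have the form $\{\pm t\}$ in size $2$ and $\{0,\pm t'\}$ in size $3$. Hence
$$
\mu_4(2)=2(\alpha+4\beta)^2,\qquad\mu_4(3)=2(4\alpha+9\beta)^2,
$$
while $\mu_4(1)$ is unknown.

Write $L=-\frac1{24}+U$, $B_1=\rho_1+V$ and $B_3=\rho_3+\rho_1V+W$, where
\begin{gather*}
U=q+3q^2+4q^3+\cdots,\qquad V=\beta q+(\alpha+3\beta)q^2+(3\alpha+4\beta)q^3+\cdots,\\
W=\frac{(q)_\infty}{24}\sum_{n\ge1}\mu_4(n)q^n.
\end{gather*}
Up to an additive constant,
$$
h_4=3W+\Bigl(3\rho_1+\frac m{12}\Bigr)V-2m(DV+UV)-2m\rho_1U-2m^2L^2 .
$$
By Lemma \ref{pde}, $h_4$ is a multiple of $E_4$. The functional
$$
\Lambda\Bigl(\sum f_kq^k\Bigr):=10f_3-29f_2-19f_1
$$
kills $1$, $E_4$ and $q(q)_\infty$, so it eliminates $\mu_4(1)$. We find
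\begin{gather*}
\Lambda(3W)=\frac{10\mu_4(3)-39\mu_4(2)}{8},\qquad\Lambda(V)=\alpha-66\beta,\\
\Lambda(DV+UV)=42(\alpha-\beta),\qquad\Lambda(U)=-66,\qquad\Lambda(L^2)=\frac{73}{2}.
\end{gather*}
Therefore
\begin{align*}
0=\Lambda(h_4)&=\frac{121\alpha^2+408\alpha\beta+186\beta^2}{4}-\frac{(3\alpha+2\beta)(\alpha-66\beta)}{12}\\
&\qquad+(3\alpha+\beta)\Bigl(42(\alpha-\beta)+\frac{11(\alpha+\beta)-73(3\alpha+\beta)}{4}\Bigr)\\
&=-\frac{385}{6}\,\alpha\beta .
\end{align*}
So one of $\alpha$ and $\beta$ is zero. The other is non-negative, since $\mu_2(2)\ge0$, and we call it $a^2$.

Let $F'$ be the rank series if $\beta=0$ and the crank series otherwise, with $u$ replaced by $au$. Then $F$ and $F'$ have the same second moments in sizes $1$, $2$ and $3$, and so $M_2=M_2'$ and $M_3=M_3'$. For $n\ge4$ the series $M_n'$ describes a multiset of cardinality $p(n)$ with at most $2n-1$ distinct elements. For the crank this holds because the coefficient of $q^n$ in \eqref{crankgf} involves only $\zeta^k$ with $|k|\le n$ and $|k|\ne n-1$. Proposition \ref{step}(b), \eqref{moment} and induction now show that $M_n=M'_n$ for all $n\ge2$. Finally, letting $n\to\infty$ in Proposition \ref{step}(b) gives $F=F'$, and in particular $M_1=M_1'$.
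\end{proof}

\section{Proof of Corollary \ref{eleven}}

\begin{proof}
A statistic explains the congruence if its residues modulo $11$ divide the partitions of $11n+6$ into eleven classes of equal size. Such a statistic takes distinct values on the eleven partitions of $6$. The partitions $4+1+1$ and $3+3$ both have rank $1$, so no statistic which is equidistributed with $a\cdot\mathrm{rank}+b$ in size $6$ has this property. The two assertions now follow from Theorems \ref{main1} and \ref{main3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} G. E. Andrews and F. G. Garvan, \emph{Dyson's crank of a partition}, Bull. Amer. Math. Soc. \textbf{18} (1988), 167--171.

\bibitem{AtG} A. O. L. Atkin and F. G. Garvan, \emph{Relations between the ranks and cranks of partitions}, Ramanujan J. \textbf{7} (2003), 343--366.

\bibitem{asd} A. O. L. Atkin and H. P. F. Swinnerton-Dyer, \emph{Some properties of partitions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 84--106.

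\bibitem{BG} A. Berkovich and F. G. Garvan, \emph{Some observations on Dyson's new symmetries of partitions}, J. Combin. Theory Ser. A \textbf{100} (2002), 61--93.

\bibitem{Bre} B. Brent, \emph{Quadratic minima and modular forms}, I and II, arXiv:math/9801072 and arXiv:math/0001085.

\bibitem{Br} K. Bringmann, \emph{Taylor coefficients of non-holomorphic Jacobi forms and applications}, arXiv:1707.02703.

\bibitem{BLO1} K. Bringmann, J. Lovejoy and R. Osburn, \emph{Rank and crank moments for overpartitions}, J. Number Theory \textbf{129} (2009), 1758--1772.

\bibitem{BLO2} K. Bringmann, J. Lovejoy and R. Osburn, \emph{Automorphic properties of generating functions for generalized rank moments and Durfee symbols}, Int. Math. Res. Not. (2010), 238--260.

\bibitem{BO} K. Bringmann and K. Ono, \emph{Dyson's ranks and Maass forms}, Ann. of Math. \textbf{171} (2010), 419--449.

\bibitem{BPI} K. Bringmann, B. V. Pandey and J.-W. van Ittersum, \emph{Eisenstein-type series associated to partition ranks}, arXiv:2504.07713.

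\bibitem{BZ} K. Bringmann and S. Zwegers, \emph{Rank-crank type PDE's and non-holomorphic Jacobi forms}, Math. Res. Lett. \textbf{17} (2010), 589--600.

\bibitem{dyson} F. J. Dyson, \emph{Some guesses in the theory of partitions}, Eureka \textbf{8} (1944), 10--15.

\bibitem{EZ} M. Eichler and D. Zagier, \emph{The Theory of Jacobi Forms}, Progr. Math. 55, Birkh\"auser, 1985.

\bibitem{Ga} F. G. Garvan, \emph{Generalizations of Dyson's rank and non-Rogers--Ramanujan partitions}, Manuscripta Math. \textbf{84} (1994), 343--359.

\bibitem{GKS} F. G. Garvan, D. Kim and D. Stanton, \emph{Cranks and $t$-cores}, Invent. Math. \textbf{101} (1990), 1--17.

\bibitem{Lo1} J. Lovejoy, \emph{Rank and conjugation for the Frobenius representation of an overpartition}, Ann. Comb. \textbf{9} (2005), 321--334.

\bibitem{Lo2} J. Lovejoy, \emph{Rank and conjugation for a second Frobenius representation of an overpartition}, Ann. Comb. \textbf{12} (2008), 101--113.

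\bibitem{LO1} J. Lovejoy and R. Osburn, \emph{Rank differences for overpartitions}, Q. J. Math. \textbf{59} (2008), 257--273.

\bibitem{LO2} J. Lovejoy and R. Osburn, \emph{$M_2$-rank differences for partitions without repeated odd parts}, J. Th\'eor. Nombres Bordeaux \textbf{21} (2009), 313--334.

\bibitem{LO3} J. Lovejoy and R. Osburn, \emph{$M_2$-rank differences for overpartitions}, Acta Arith. \textbf{144} (2010), 193--212.

\bibitem{Rh} R. C. Rhoades, \emph{Families of quasimodular forms and Jacobi forms: the crank statistic for partitions}, arXiv:1106.1866.

\bibitem{Si} C. L. Siegel, \emph{Berechnung von Zetafunktionen an ganzzahligen Stellen}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1969), 87--102.

\bibitem{SD} H. P. F. Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, Lecture Notes in Math. 350, Springer, 1973, 1--55.

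\bibitem{Zw1} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Universiteit Utrecht, 2002.

\bibitem{Zw2} S. Zwegers, \emph{Multivariable Appell functions and nonholomorphic Jacobi forms}, Res. Math. Sci. \textbf{6} (2019), article 16.

\end{thebibliography}

\end{document}
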